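# Deterministic Algorithms and a Quadratic Barrier for Minimum Homology Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimum homology basis of an edge-weighted simplicial complex is a lightest set of cycles whose classes form a basis of the first homology group over $\mathbb Z_2$. For a graph, it is a minimum cycle basis. Let $n$, $m$ and $N$ count vertices, edges and simplices, let $g$ be the first Betti number, and let $\omega$ be the exponent of matrix multiplication. Monte Carlo algorithms solve both problems in $\tilde O(m^\omega)$ time. The best deterministic bounds are $O(Nm^{\omega-1}+nmg)$ for complexes and $O(m^2n/\log n)$ for graphs.

We give a deterministic algorithm that runs in time
$$O\big(m^\omega+\min\{n^{3/2}m^{1/2}g,\ n^2m^{1/2}g^{\gamma}\}\big),\qquad \gamma=\tfrac{2\omega-3}{2\omega-2}.$$
This is $O(m^\omega)$ for every graph and complex with $m\ge n^{1.74}$, so randomization can be removed at no cost on these inputs. For graphs, it improves the deterministic bound by a polynomial factor whenever $m\ge n^{1+\varepsilon}$.

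We also show that the rank of a matrix with $M$ nonzero entries can be read off from a minimum cycle basis of an unweighted graph with only $M^{1/2+o(1)}$ vertices. Hence an $O(n^{4-\varepsilon})$ algorithm, or an $O(m^{2-\varepsilon})$ algorithm at any fixed density, would beat Wiedemann's quadratic bound for sparse rank.

## 1 Introduction

Short cycle bases are used to set up the equations of electrical networks, to describe rings in molecules and to formulate periodic timetabling problems; see the survey [16]. In topological data analysis, a lightest basis of the first homology group locates and measures the tunnels of a shape [9, 13].

The fastest algorithms for both problems have two stages. Shortest path computations first produce at most $nm$ candidate cycles. Linear algebra then selects a basis among them. Amaldi et al. [1] carry out the second stage for graphs in $O(m^\omega)$ time, and Dhar, Natarajan and Rathod [9] do so for complexes in $\tilde O(m^\omega)$ time. Both test random combinations of candidates and may return a wrong answer.

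This leaves two questions. Is the randomness needed? And is the second stage inherently more expensive than the first, which takes only $\tilde O(nm)$ time?

**Outline and Contributions.** We settle the first question for all sufficiently dense inputs. Our algorithm is described in Sections 3–5, after the preliminaries in Section 2.

**Theorem 1.** *Let $\gamma=(2\omega-3)/(2\omega-2)$. A minimum homology basis of a connected complex with non-negative edge weights can be computed deterministically from its 2-skeleton in time*
$$O\big(m^\omega+\min\{n^{3/2}m^{1/2}g,\ n^2m^{1/2}g^{\gamma}\}\big).$$

To our knowledge, this gives the first polynomial improvement for deterministic minimum cycle basis since the 2004 algorithm of Kavitha et al. [17]. On dense graphs the time drops from $n^5/\log n$ to $n^{2\omega}$, and on dense complexes from $n^{2\omega+1}$ to $n^{2\omega}$. The main observation is that most candidates are redundant for a local reason, which can be found without knowing the global basis. We do not improve the bound for graphs with $m=O(n)$.

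Section 6 gives a conditional answer to the second question.

**Theorem 2.** *Let $\mathbf A$ be a matrix over $\mathbb Z_2$ with $M$ nonzero entries and no zero row or column. In deterministic time $M^{1+o(1)}$ one can construct a connected unweighted graph $G$ with $M^{1/2+o(1)}$ vertices and $O(M\log M)$ edges and triangles, such that the following are equal:*

1. *the dimension of the kernel of $\mathbf A$;*
2. *the first Betti number of the complex obtained by filling all triangles of $G$;*
3. *the number of cycles longer than three in any minimum cycle basis of $G$.*

For example, an $\tilde O(nm)$ or $O(n^3)$ algorithm for minimum cycle basis would compute sparse rank in time $M^{3/2+o(1)}$. Section 7 compares the bounds.

## 2 Background and Preliminaries

All vector spaces are over $\mathbb Z_2$. Weights are only added and compared, at unit cost.

### 2.1 Cycle Basis

Let $G=(V,E)$ be a connected simple graph with weights $w\ge0$. We assume $m\ge n$, since otherwise $G$ is a tree. A *cycle* is an edge set in which all degrees are even, viewed as a vector in $\mathbb Z_2^E$. It is *elementary* if it is connected and 2-regular. The cycles form a space $\mathsf Z_1$ of dimension $\nu=m-n+1$. A *minimum cycle basis* is a basis of $\mathsf Z_1$ of least total weight.

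Horton [14] gave the first polynomial algorithm. Building on de Pina's work [7], Kavitha et al. [17] obtained $O(m^2n+mn^2\log n)$ time. The deterministic bound was later lowered to $O(m^2n/\log n)$ [20, 2].

We use Horton's candidates. Fix any shortest path tree for each source $v\in V$, and let $P_{vx}$ be its path from $v$ to $x$. For an edge $e=xy$, put
$$C(v,e)=P_{vx}+e+P_{vy},\qquad \hat w(v,e)=w(P_{vx})+w(e)+w(P_{vy}).$$
Then $C(v,e)$ is an elementary cycle or zero, and its weight is at most $\hat w(v,e)$. *Horton's list* consists of all $nm$ pairs $(v,e)$, sorted by $\hat w$ with ties broken arbitrarily. It can be built in $O(nm\log n)$ time.

For every cycle $\Gamma$ and every vertex $v$,
$$\sum_{e\in\Gamma}C(v,e)=\Gamma, \tag{1}$$
because each path $P_{vx}$ occurs an even number of times.

**Lemma 3** (Horton [14]). *Every elementary cycle $\Gamma$ is a sum of candidates $C(v,e)$ with $\hat w(v,e)\le w(\Gamma)$.*

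*Proof.* Apply (1) with $v$ on $\Gamma$. For $e\in\Gamma$, the path $\Gamma-e$ splits at $v$ into two paths that lead to the ends of $e$. Hence $\hat w(v,e)\le w(\Gamma)$. ∎

### 2.2 Matrix operations

Fix a constant $\omega\in(2,3]$ such that $k\times k$ matrices over $\mathbb Z_2$ can be multiplied in $O(k^\omega)$ time. Any $\omega>9/4$ is admissible [22, 3]. The *earliest basis* of a list of vectors consists of those vectors that are not spanned by their predecessors.

**Theorem 4** (Jeannerod, Pernet and Storjohann [15]). *The earliest basis of $R$ vectors in $\mathbb Z_2^d$ can be computed deterministically in $O(Rd^{\omega-1})$ time. An inverse or a kernel basis of a $d\times d$ matrix can be computed deterministically in $O(d^\omega)$ time.*

Call a sublist *faithful* if every omitted vector is a sum of earlier vectors of the list. By induction along the list, every omitted vector is then a sum of earlier *retained* vectors. Consequently, a faithful sublist of a faithful sublist is faithful. We apply this term to Horton's list through the vectors $C(v,e)$.

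Suppose a list is partitioned into *blocks*, which need not be contiguous. To *reduce* the list, we keep the earliest basis of each block and preserve the original order.

**Lemma 5.** *Consider a list of $R$ vectors with three nonzero entries each. Suppose that the vectors of each block together use at most $d$ coordinates. Then reduction takes $O(Rd^{\omega-1}+R\log R)$ time and yields a faithful sublist. Each block retains at most as many vectors as it uses coordinates.*

*Proof.* Renumber the coordinates of each block by sorting, and apply Theorem 4 to each block. An omitted vector is a sum of earlier vectors of its own block. ∎

### 2.3 Homology

Let $K$ be a connected simplicial complex with 1-skeleton $G$. The boundaries of its triangles span a subspace $\mathsf B_1\subseteq\mathsf Z_1$. The first homology group is $\mathsf H_1=\mathsf Z_1/\mathsf B_1$, and $g=\dim\mathsf H_1$. A *minimum homology basis* is a lightest set of $g$ cycles whose classes span $\mathsf H_1$. A graph is the case $\mathsf B_1=0$.

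Erickson and Whittlesey [13] solved the problem for surfaces. For general complexes, Busaryev et al. [6] brought in fast linear algebra. The best deterministic algorithm is due to Dey, Li and Wang [8], and runs in $O(Nm^{\omega-1}+nmg)$ time by the analysis in [9].

We use the support vector method of [7, 17], which was adapted to homology in [8]. An *odd cycle query* takes a vector $S\in\mathbb Z_2^E$ and returns a lightest cycle $C$ with $\langle C,S\rangle=1$. We include the proof for completeness.

**Lemma 6.** *Given a basis of $\mathsf B_1$, a minimum homology basis can be computed with $g$ odd cycle queries and $O(m^\omega)$ further time.*

*Proof.* The vectors that vanish on a fixed spanning tree correspond bijectively to the linear functionals on $\mathsf Z_1$. Compute a basis $S_1,\dots,S_g$ of those that also vanish on $\mathsf B_1$. It is a basis of the dual of $\mathsf H_1$.

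We process the index interval $[1,g]$ recursively. For a single index $i$, let $C_i$ be the answer to the query $S_i$. For a longer interval, first process its left half. Let $\mathbf C$ and $\mathbf S$ be the matrices of cycles and support vectors of that half, and let $\mathbf S'$ hold the support vectors of the right half. Set
$$\mathbf S'\gets \mathbf S'+\mathbf S(\mathbf C^{T}\mathbf S)^{-1}\mathbf C^{T}\mathbf S',$$
and process the right half.

The update makes $\mathbf S'$ orthogonal to $\mathbf C$ and preserves orthogonality to all earlier cycles. By induction, $\langle C_k,S_i\rangle=0$ for $k<i$ and $\langle C_i,S_i\rangle=1$ when $S_i$ is queried. So the inverse exists, and the classes of the $C_i$ are independent. The $S_i$ remain a basis of the dual of $\mathsf H_1$, so every query has an answer.

Let $D_1,\dots,D_g$ be any homology basis. The matrix $(\langle D_j,S_i\rangle)$ is nonsingular, so there is a permutation $\sigma$ with $\langle D_{\sigma(i)},S_i\rangle=1$ for all $i$. Hence $w(C_i)\le w(D_{\sigma(i)})$, which proves minimality.

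An interval of length $k$ costs $O(mk^{\omega-1})$. Since $\omega>2$, the total is $O(mg^{\omega-1})$. ∎

## 3 Pruning Horton's list

A faithful sublist is all that an odd cycle query needs.

**Lemma 7.** *Given a faithful sublist of Horton's list of length $R$, an odd cycle query can be answered in $O(n^2+R)$ time.*

*Proof.* Compute all values $\langle P_{vx},S\rangle$ by traversing the $n$ trees. Each value $\langle C(v,e),S\rangle$ then takes constant time. Return the first odd candidate of the sublist.

To see that this is correct, let $\Gamma$ be a lightest odd cycle. It is an edge-disjoint union of elementary cycles, one of which is odd, so we may assume that it is elementary. By Lemma 3 and faithfulness, $\Gamma$ is a sum of retained candidates with $\hat w\le w(\Gamma)$. One of them is odd. The returned cycle therefore has weight at most $w(\Gamma)$. ∎

We give two ways to find a short faithful sublist.

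### 3.1 Pruning by forests

By (1), two sources decompose the same cycle in two ways, which gives a dependency among their candidates. The first algorithm finds these dependencies with spanning forests. The counting resembles the argument of Brown, Erdős and Sós [5] for finding spheres in dense 2-complexes.

> **Algorithm 1: Pruning by forests**
>
> 1. Let $q=\lceil\sqrt{m/n}\,\rceil$. Split $V$ into $\lceil n/q\rceil$ groups of at most $q$ sources.
> 2. For each group $Q$ and edge $e$, let the *owner* of $e$ in $Q$ be the source $u\in Q$ for which $(u,e)$ comes first in Horton's list. Retain $(u,e)$.
> 3. For each group $Q$ and each ordered pair of distinct $u,v\in Q$, start with an empty forest on $V$. Scan the edges $e$ owned by $u$ in the order of the pairs $(v,e)$. If $e$ closes no cycle in the forest, add it and retain $(v,e)$.

**Lemma 8.** *Algorithm 1 returns a faithful sublist of length at most $4n^{3/2}m^{1/2}$ in $O(nm\log n)$ time.*

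*Proof.* Suppose that $(v,e)$ is omitted. Let $u$ be the owner of $e$ in the group of $v$, and let $\Gamma$ be the cycle that $e$ closes in the forest of $(u,v)$. Applying (1) to both sources gives
$$C(v,e)=\sum_{f\in\Gamma-e}C(v,f)+\sum_{f\in\Gamma}C(u,f).$$
For $f\in\Gamma-e$, the pair $(v,f)$ precedes $(v,e)$ by the scanning order. For $f\in\Gamma$, the pair $(u,f)$ precedes $(v,f)$ because $u$ owns $f$. So every term on the right precedes $(v,e)$, and the sublist is faithful.

Step 2 retains at most $2nm/q$ pairs. Step 3 builds at most $nq$ forests, each with fewer than $n$ edges. The total is at most $2nm/q+n^2q\le4n^{3/2}m^{1/2}$.

Each candidate is scanned once, and each forest is maintained by a union–find structure. ∎

### 3.2 Pruning by blocks

To go further, we treat the paths $P_{vx}$ as formal symbols. Consider the vector space with one coordinate $[v,x]$ for each ordered pair of vertices and one coordinate $[e]$ for each edge. For $e=xy$, put
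$$\rho(v,e)=[v,x]+[v,y]+[e].$$
The linear map $[v,x]\mapsto P_{vx}$, $[e]\mapsto e$ sends $\rho(v,e)$ to $C(v,e)$. A sublist that is faithful for the vectors $\rho(v,e)$ is therefore faithful for the cycles.

Whatever the paths look like, the formal vectors split into blocks that use few coordinates. The partition below is of the kind used for listing triangles [10]. Reducing in rounds follows the idea of sparsification [12].

**Lemma 9.** *For every integer $p$ with $1\le p\le m/n$, the set $V\times E$ can be partitioned into at most $4n^2p^3/m$ blocks, such that the vectors $\rho(v,e)$ of each block use at most $10m/p^2$ coordinates.*

*Proof.* Note that $p\le n$ and $p^2\le m$. Split $V$ into $p$ classes of at most $\lceil n/p\rceil\le 2n/p$ vertices. Group the edges by the classes of their ends. Cut each group into as few *bundles* as possible, each with at most $\lceil m/p^2\rceil\le2m/p^2$ edges. There are at most $p^2$ full bundles and at most $p^2$ others. Each bundle touches at most $4n/p$ vertices.

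Separately, split the sources into $\lceil n/q\rceil\le 2n^2p/m$ groups of size at most $q=\lceil m/(np)\rceil\le 2m/(np)$. A block is the product of a source group and a bundle. There are at most $4n^2p^3/m$ blocks, and each uses at most $q\cdot4n/p+2m/p^2\le10m/p^2$ coordinates. ∎

> **Algorithm 2: Pruning by blocks, with parameter $s\ge1$**
>
> 1. Start with Horton's list, represented by the vectors $\rho(v,e)$.
> 2. For each power of two $p$ in $[s,m/n]$, in decreasing order, reduce the current list using the partition of Lemma 9.

**Lemma 10.** *Algorithm 2 returns a faithful sublist of length $O(n^2s)$ in time $O(n^2m^{\omega-1}s^{3-2\omega}+nm\log^2m)$.*

*Proof.* If there is no round, then $m/n<2s$, and the full list has length $nm<2n^2s$.

Otherwise, by Lemmas 5 and 9, the round with parameter $p$ leaves a faithful sublist of at most $40n^2p$ vectors. The last round has $p<2s$, which bounds the final length.

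The first round has $p>m/(2n)$ and so receives $nm<2n^2p$ vectors. Every later round receives at most $80n^2p$. Apart from sorting, the round with parameter $p$ therefore costs
$$O\big(n^2p\,(m/p^2)^{\omega-1}\big)=O\big(n^2m^{\omega-1}p^{3-2\omega}\big).$$
Since $3-2\omega<0$, these costs form a geometric series dominated by the last round. Sorting costs $O(nm\log m)$ per round. ∎

## 4 An algorithm for computing a boundary basis

A complex with $m$ edges has $O(m^{3/2})$ triangles. Applying Theorem 4 directly to their boundaries causes the term $Nm^{\omega-1}$ in earlier bounds. We again reduce in rounds, this time balancing the classes by degree.

Number the vertices, and let $\operatorname{pos}(v)=\sum_{u<v}\deg u$. This is an integer in $[0,2m)$.

> **Algorithm 3: Boundary basis**
>
> 1. Start with the list of all triangle boundaries.
> 2. For $\ell=1,2,4,\dots$, up to the first value that is at least $2m$:
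>    - put each vertex $v$ in the class $\lfloor\operatorname{pos}(v)/\ell\rfloor$;
>    - put two triangles in the same block if their vertices have the same multiset of classes;
>    - reduce the list.

**Lemma 11.** *Algorithm 3 computes a basis of $\mathsf B_1$ in $O(m^\omega)$ time.*

*Proof.* Every round preserves the span. The last round has a single block, so it returns a basis.

Consider the round with parameter $\ell$. Within a class, the vertices other than the last have total degree less than $\ell$. So at most $2\ell+1\le3\ell$ edges run between two given classes or inside one class. A block thus uses at most $9\ell$ coordinates.

There are at most $\lceil2m/\ell\rceil$ classes. A given edge is used by at most that many blocks, since only the class of the third vertex can vary. By Lemma 5, the round leaves $O(m^2/\ell)$ triangles.

It follows that each round also receives $O(m^2/\ell)$ triangles. For the first round this holds because there are $O(m^{3/2})$ triangles in all. The round thus costs $O(m^2\ell^{\omega-2})$ apart from sorting. Since $\omega>2$, these costs sum to $O(m^\omega)$. Sorting takes $O(m^{3/2}\log^2m)$ time in total. ∎

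## 5 Algorithms for minimum homology basis and minimum cycle basis

> **Algorithm 4: Minimum homology basis**
>
> 1. Compute a basis of $\mathsf B_1$ by Algorithm 3, and hence $g$. If $g=0$, stop.
> 2. Build Horton's list. Let $s=m^{1/2}g^{-1/(2\omega-2)}$.
> 3. If $s\ge\sqrt{m/n}$, prune the list by Algorithm 1. Otherwise prune it by Algorithm 2 with parameter $s$.
> 4. Run the procedure of Lemma 6, answering its queries by Lemma 7.

*Proof of Theorem 1.* Correctness follows from Lemmas 6–8, 10 and 11. Note that $s\ge1$, because $g\le m\le m^{\omega-1}$.

Since $n\le m$ and $\omega>2$, terms of order $nm\log^2m$ are $O(m^\omega)$. It remains to count the queries and the main cost of Algorithm 2.

If Algorithm 1 is used, the $g$ queries take $O(n^2\sqrt{m/n}\cdot g)$ time. If Algorithm 2 is used, they take $O(n^2sg)$ time. In that case $s^{2\omega-2}=m^{\omega-1}/g$, so the pruning cost $n^2m^{\omega-1}s^{3-2\omega}$ also equals $n^2sg$.

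The total is therefore $O\big(m^\omega+n^2g\min\{\sqrt{m/n},s\}\big)$. Substituting the value of $s$ gives the stated bound. ∎

**Corollary 12.** *A minimum cycle basis can be computed deterministically in time*
$$O\big(m^\omega+\min\{(nm)^{3/2},\ n^2m^{1/2+\gamma}\}\big).$$
*If $\omega\ge9/4$ and $m\ge n^{40/23}$, then both a minimum cycle basis and a minimum homology basis can be computed deterministically in $O(m^\omega)$ time.*

*Proof.* Use $g\le m$ in Theorem 1. The exponent
$$\omega-\tfrac12-\gamma=\omega-\tfrac32+\frac1{2\omega-2}$$
increases with $\omega$ and equals $23/20$ at $\omega=9/4$. Hence $n^2\le m^{23/20}$ implies $n^2m^{1/2+\gamma}\le m^\omega$. ∎

## 6 A reduction from sparse matrix rank

Wiedemann's randomized algorithm [24] computes the rank of a matrix with $M$ nonzero entries in $\tilde O(M^2)$ time. No $O(M^{2-\varepsilon})$ algorithm is known.

Edelsbrunner and Parsa [11] reduced this problem to Betti numbers, and Kolbe and Mayr [18] extended their reduction to approximate persistence. The Edelsbrunner–Parsa complexes have $\Theta(M)$ vertices, so they say nothing beyond $n^2$. Newman [21] showed how to compress a 2-complex of bounded degree to $O(\sqrt M)$ vertices by identifying vertices. Such identifications may create new short cycles in the 1-skeleton, which a minimum cycle basis would use. We need a construction that controls *every* triangle of the graph.

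We rely on three classical facts.

**(F1)** [4, 23] In time $t^{1+o(1)}$ one can construct a tripartite graph on $t^{1/2+o(1)}$ vertices that is an edge-disjoint union of $t$ triangles and contains no other triangle. One takes $t$ of the triangles $(a,a+d,a+2d)$, with $d$ in a Behrend set.

**(F2)** [19] For $k$ a power of two, the Beneš network is a layered graph of bounded degree with $O(k\log k)$ vertices. It has $k$ inputs in its first layer and $k$ outputs in its last. Every bijection from inputs to outputs is realized by vertex-disjoint paths that visit each layer once. The paths can be found in $O(k\log k)$ time.

**(F3)** [19] If $|U|=k$ is a power of two, every permutation of $U\times U$ is a composition of three permutations acting as
$$(a,b)\mapsto(c,b)\mapsto(c,b')\mapsto(a',b').$$
They can be found in $O(k^2\log k)$ time by edge-colouring a regular bipartite multigraph.

### 6.1 The construction

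**Equations.** Rewrite $\mathbf A\mathbf x=0$ so that every equation has exactly three *slots*, with repeated variables allowed. Split long equations using new variables for partial sums. Pad short equations with a new variable $o$, and add the equation $o+o+o=0$. This gives $t=O(M)$ equations and preserves the dimension of the solution space. Every variable fills some slot.

**Ports.** Take the graph of (F1). Add isolated vertices until the size of its vertex set $U$ is a power of two. Assign one triangle to each equation and one of its edges to each slot. We call these edges *ports*. Orient them cyclically around the three parts, so that ports are elements of $U\times U$.

Let $\pi$ be a permutation of the ports whose orbits are the sets of slots filled by the same variable. Extend $\pi$ to $U\times U$ by the identity, and factor it by (F3).

**Links.** Take three Beneš networks with $|U|$ inputs, and subdivide each of their edges once. Join two of them in series to form the *left network*. It has three layers of *terminals* $x_0(a),x_1(a),x_2(a)$ for $a\in U$, the middle layer being shared. The third network is the *right network*, with terminals $y_0(a),y_1(a)$.

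The *links* are the edges of these networks, together with edges from each $a\in U$ to $x_0(a)$, $x_2(a)$, $y_0(a)$ and $y_1(a)$.

**Wires.** Let $(a,b)$ be a port, and let $c,a',b'$ be given by (F3). Its *wire* is the following sequence of vertex pairs:
$$
\begin{aligned}
(a,b)&\to(x_0(a),b)\to(x_0(a),y_0(b))\rightsquigarrow(x_1(c),y_0(b))\\
&\rightsquigarrow(x_1(c),y_1(b'))\rightsquigarrow(x_2(a'),y_1(b'))\to(x_2(a'),b')\to(a',b').
\end{aligned}
$$
In a stage marked $\rightsquigarrow$, one vertex stays fixed while the other moves along a path in a Beneš network. By (F2) and (F3), we can choose vertex-disjoint paths for all wires that have the same fixed vertex in that stage. Distinct wires then share no pair other than a port.

Every pair on a wire becomes an edge of the graph, called a *signal edge*. In particular, ports are signal edges. Two consecutive pairs of a wire form a triangle with a link. We call it a *step*.

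**The base.** Add a vertex $r$. For each vertex $v$ constructed before, add a vertex $v^*$ adjacent to $v$ and $r$. For each link $uv$, add a vertex $z_{uv}$ adjacent to $u,v,u^*,v^*$ and $r$.

This completes $G$. Let $G_0$ be the spanning subgraph formed by all edges that are not signal edges.

### 6.2 The triangles of the graph

**Lemma 13.** *The graph $G_0$ is connected, and its triangles span its cycle space.*

*Proof.* The edges $rv^*$, $v^*v$ and $rz_{uv}$ form a spanning tree. For each link $uv$, write $z=z_{uv}$. The associated non-tree edges are
$$zu^*,\quad zv^*,\quad zu,\quad zv,\quad uv.$$
They lie, respectively, in the triangles
$$zu^*r,\quad zv^*r,\quad zuu^*,\quad zvv^*,\quad zuv.$$
Each of these triangles uses only its own non-tree edge, earlier ones in this order, and tree edges. The triangles are therefore independent, and there is one for each non-tree edge. ∎

**Lemma 14.** *Every triangle of $G$ that contains a signal edge is a step or one of the $t$ triangles of (F1).*

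*Proof.* No vertex of the base is adjacent to both ends of a signal edge. So all three vertices lie in $U$ or in the networks. We distinguish cases by the number of vertices in $U$.

*Three.* The triangle is one of those of (F1).

*Two.* The third vertex has two neighbours in $U$, so it is $x_0(a)$ or $x_2(a)$ for some $a$. Its neighbours in $U$ are $a$ and the heads of the ports leaving $a$. These heads lie in one part, so no two of them are adjacent. The triangle thus consists of this terminal and a port $(a,b)$, and it is a step.

*One.* Let $b$ be the vertex in $U$. The other two are terminals in the layers $x_0,x_2,y_0,y_1$. Terminals of the same network are not adjacent, so one of the two is $y_0(b)$ or $y_1(b)$ and the other lies in the left network. The only edges of this kind are $x_0(a)y_0(b)$ and $x_2(a)y_1(b)$, where $(a,b)$ is a port. In both cases the triangle is a step.

*None.* Two vertices lie in one network and are joined by a link. The third vertex $v$ lies in the other network. One end $u$ of the link is a subdivision vertex. Only terminals stay fixed in a stage, so the signal edge $uv$ belongs to a wire that moves through $u$ while $v$ is fixed. This wire also visits both network neighbours of $u$ with $v$ fixed. Hence the triangle is a step. ∎

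*Proof of Theorem 2.* Let $F$ be the set of signal edges. Since $G_0$ is connected and spanning, restriction to $F$ maps the cycle space of $G$ onto $\mathbb Z_2^F$. Its kernel is the cycle space of $G_0$. By Lemmas 13 and 14, the first homology group of the filled complex is therefore the quotient of $\mathbb Z_2^F$ by the steps and the triangles of (F1).

The steps identify all edges along each wire. This leaves one generator for each orbit of $\pi$, that is, for each variable. The triangles of (F1) then impose exactly the $t$ equations. The dimension of the quotient is the number of variables minus the rank of the equations, which is $\dim\ker\mathbf A$. So quantities 1 and 2 agree.

In a minimum cycle basis of an unweighted graph, the triangles of the basis span all triangles of the graph. Otherwise some triangle could be exchanged for a longer basis cycle. So quantities 2 and 3 agree.

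Finally, $|U|=M^{1/2+o(1)}$. There are $O(|U|\log|U|)$ vertices, links and edges of $G_0$. There are equally few triangles in $G_0$, because the links have bounded degree and every triangle meeting the base contains a vertex $z_{uv}$, which has degree five. Each of the $3t$ wires has $O(\log M)$ steps. By (F1)–(F3), the construction takes $M^{1+o(1)}$ time. ∎

**Corollary 15.** *Suppose that minimum cycle basis or minimum homology basis with unit weights can be solved*

1. *in time $O(n^am^b)$, for constants $a,b\ge0$ with $a+2b<4$; or*
2. *in time $O(m^{2-\varepsilon})$ on inputs with $m=\Theta(n^\delta)$ and $N=O(m)$, for some fixed $\delta\in[1,2]$ and $\varepsilon>0$.*

*Then the rank of a matrix over $\mathbb Z_2$ with $M$ nonzero entries can be computed in $O(M^{2-\varepsilon'})$ time, for some $\varepsilon'>0$.*

*Proof.* In the first case, Theorem 2 gives time $M^{\max\{1,\,a/2+b\}+o(1)}$.

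In the second case, choose $M'=M^{1+o(1)}$ at least as large as $|V(G)|^2$ and the number of simplices of the filled complex. Attach to $G$, by a bridge, a connected bipartite graph with $\Theta(M'^{1/\delta})$ vertices and $\Theta(M')$ edges. The result has the required density. Quantities 2 and 3 of Theorem 2 both increase by the known dimension of the cycle space of the attached graph. ∎

## 7 Runtime comparison

**Minimum cycle basis.** The table lists exponents of $n$ in the limit $\omega\to9/4$, where $\gamma=3/5$. The last column is conditional on the optimality of Wiedemann's exponent.

| $m$ | Deterministic [2] | Corollary 12 | Monte Carlo [1] | Barrier (Corollary 15) |
|---|---|---|---|---|
| $n$ | 3 | 3 | 2.25 | 2 |
| $n^{1.25}$ | 3.5 | 3.375 | 2.8125 | 2.5 |
| $n^{1.5}$ | 4 | 3.65 | 3.375 | 3 |
| $n^{1.75}$ | 4.5 | 3.9375 | 3.9375 | 3.5 |
| $n^2$ | 5 | 4.5 | 4.5 | 4 |

**Comparison with Dey et al.'s algorithm.** Algorithm 4 is never asymptotically slower than the $O(Nm^{\omega-1}+nmg)$ bound, since $m\le N$ and $n\le m$. With $\Theta(n^2)$ edges and $\Theta(n^3)$ triangles it is faster by a factor of $n$, for every value of $g$.

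**Comparison with the algorithms of Dhar et al.** Algorithm 4 matches their $\tilde O(m^\omega)$ bound, without randomness or logarithmic factors, when $m\ge n^{1.74}$. It does so at every density when $g\le m^{\omega-1/2}/n^{3/2}$. Their $g$-sensitive algorithm is nearly quadratic for bounded $g$. By Theorem 2, a truly subquadratic algorithm for bounded $g$ would give a subquadratic rank algorithm for sparse matrices of bounded nullity.

## 8 Discussion

The randomized algorithms dispose of redundant candidates by testing random sums of them. We have shown that, in dense graphs and complexes, enough redundancy can be found inside small blocks to make this unnecessary.

Theorem 2 shows that the remaining linear algebra is not an artifact of the method. A graph on $n$ vertices can encode an arbitrary sparse linear system of size $n^{2-o(1)}$. The filled complex is the 2-skeleton of a Vietoris–Rips complex of the shortest path metric. The same $n^{4-o(1)}$ barrier therefore applies to computing the first Betti number of a Rips complex on $n$ points.

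The derandomization is incomplete for $m<n^{1.74}$ and large $g$. When $m=O(n)$, our pruning may leave $\Theta(n^2)$ candidates, and the algorithm of [2] is faster by a logarithmic factor. Whether sparse graphs admit a deterministic $O(n^{3-\varepsilon})$ algorithm remains open.
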